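\documentclass[prd,onecolumn,notitlepage]{revtex4}
\usepackage{amssymb,amsmath}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Infrared safety of Yang-Mills correlators at all loop orders\\ and the three-loop infrared $\beta$ function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Landau gauge Yang-Mills theory with a gluon mass term has renormalization group trajectories without a Landau pole. This was found at one loop for $d>2$ and confirmed at two loops for $d=4$. We prove that it holds at every loop order for $2<d\le4$, and that for $d=2$ the decoupling fixed point is unreachable at every order. We then show that the infrared limit of the model is, to all orders, a nonlinear sigma model on a homogeneous Einstein supermanifold. This gives the infrared $\beta$ function in $d=2+\epsilon$, previously known at one loop, at three loops: $\beta_a=\epsilon a-a^2+\frac34a^3+\frac18a^4$. A Feynman diagram calculation confirms the two-loop term. The infrared safe domain ends at a critical point with exponent $1/\nu=\epsilon-\frac34\epsilon^2-\frac{11}8\epsilon^3+O(\epsilon^4)$. In $d=2$ we obtain both propagators at next-to-next-to-leading logarithmic accuracy and answer a question of Tissier and Wschebor on the degeneracy of the flow.
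\end{abstract}
\maketitle

\section{Introduction}

Perturbation theory based on the Faddeev-Popov action cannot describe the infrared (IR) regime of Yang-Mills theory. It runs into a Landau pole, and it ignores the Gribov copies \cite{Gribov}. In the Landau gauge this regime has been explored with functional equations \cite{functional}, with the refined Gribov-Zwanziger action \cite{RGZ} and on the lattice \cite{lattice}. Two behaviors are encountered. In the decoupling solutions, seen in simulations for $d=3$ and $4$, the gluon propagator and the ghost dressing function have finite limits at zero momentum. In the scaling solutions, seen for $d=2$, they follow power laws.

Tissier and Wschebor \cite{TW} showed that the decoupling solution is within reach of perturbation theory once a gluon mass is added, which gives a case of the Curci-Ferrari model \cite{CF}. In their IR safe scheme, the one-loop renormalization group (RG) flow has trajectories with no Landau pole if $d>2$. For $d=2$ they found that the $\beta$ functions of the mass and of the coupling become degenerate in the IR, and they asked whether the next order removes this degeneracy.

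Later work went in two directions. The first concerns higher orders. Gracey computed two-loop propagators at low momentum \cite{Gracey}. In $d=4$ the full two-loop flow is known and remains IR safe \cite{GPRT}, and the leading IR logarithms are known to all orders \cite{BPR}. The second concerns the boundary of the IR safe domain. It is a separatrix ending on a scaling fixed point \cite{ST,RSTW}. In $d=4$ this point is strongly coupled, and its coupling changes by a factor of ten between one and two loops \cite{GPRT}. It is under perturbative control near $d=2$, where it was studied at one loop by Weber \cite{Weber} and by Reinosa {\it et al.}~\cite{RSTW}. We know of no higher order calculation there.

The present article has three aims. First, we establish IR safety at arbitrary loop order for $2<d\le4$, a stability that was anticipated in \cite{ST}. Second, we identify the IR limit of the model with a sigma model and use its geometry to compute the $\beta$ function and the critical exponent at three loops. Third, we apply these results to $d=2$. All our statements are meant order by order in perturbation theory.

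Section~\ref{model} introduces the model and its heavy-gluon limit. The two-loop propagators of that limit are given in Sect.~\ref{pert}. Section~\ref{RG} contains the RG analysis and Sect.~\ref{twod} deals with $d=2$. Three appendices give the technical steps.

\section{The model}
\label{model}

We consider the $SU(N)$ theory with euclidean Lagrangian
\begin{equation}
\label{L}
\mathcal L=\frac14(F^a_{\mu\nu})^2+\partial_\mu\bar c^a(\partial_\mu c^a+g_0f^{abc}A^b_\mu c^c)+ih^a\partial_\mu A^a_\mu+\frac{m_0^2}2(A^a_\mu)^2,
\end{equation}
dimensionally regularized in $d=2+\epsilon$. We do not assume that $\epsilon$ is small unless we expand in it. Let $F(p)$ be the bare ghost dressing function, and let $\Gamma_T=1/G$ and $\Gamma_L$ be the transverse and longitudinal parts of the bare gluon 2-point vertex.

We use two known properties. Since the gluon propagator is transverse, the momentum of each external ghost or antighost factors out of any one-particle irreducible (1PI) loop diagram \cite{Taylor}. Moreover, the Slavnov-Taylor identity gives \cite{TW,GPRT}
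\begin{equation}
\label{STI}
\Gamma_L(p)=m_0^2F(p).
\end{equation}

The IR safe scheme \cite{TW} is defined by $Z_c=F(\mu)$ and $Z_A\Gamma_T(\mu)=\mu^2+m^2$, with $g^2=g_0^2Z_AZ_c^2$ and $m^2=m_0^2Z_AZ_c$. By (\ref{STI}), $m^2=Z_A\Gamma_L(\mu)$, so that
\begin{equation}
\label{scheme}
t\equiv\frac{\mu^2}{m^2}=\frac{\Gamma_T}{\Gamma_L}-1,\qquad
\frac{g^2}{m^2}=\frac{g_0^2}{m_0^2}F,\qquad
\frac1{g^2}=\frac{\Gamma_T-\Gamma_L}{\mu^2g_0^2F^2},
\end{equation}
with all functions taken at $p=\mu$. We define the dimensionless couplings
\begin{equation}
w=Ng^2\mu^{d-4},\qquad \alpha=\kappa wt,\qquad a_0=\kappa Ng_0^2m_0^{d-4},\qquad
\kappa=\frac{\Gamma(1-\frac\epsilon2)\Gamma(1+\frac\epsilon2)^2}{(4\pi)^{d/2}\,\Gamma(1+\epsilon)}.
\end{equation}
In $d=2$, $\alpha=Ng^2/(4\pi m^2)$.

We call {\it heavy-gluon theory} the model (\ref{L}) without its first term \cite{TW,Weber}. Since that term is gauge invariant, (\ref{STI}) still holds, and so does the factorization of ghost momenta. The only parameter is $T_0=g_0^2/m_0^2$. We write $\hat F(x)$ and $\hat\Gamma(x)$ for $F$ and $\Gamma_T/m_0^2$ in this theory, where $x=\kappa NT_0p^\epsilon$. Appendix~\ref{appA} shows that in the full model, at each order in $a_0$ and for $s=p^2/m_0^2\to0$,
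\begin{equation}
\label{match}
F(p)=F_0\hat F(x)+O(a_0s),\qquad
\frac{\Gamma_T(p)}{m_0^2}=F_0\hat\Gamma(x)+s+O(a_0s),\qquad x=a_0F_0s^{\epsilon/2}.
\end{equation}
Here $F_0=F(0)$, and remainders in $s$ are understood up to powers of $\log s$.

Near $d=2$ the heavy-gluon theory is renormalizable with a single constant. Once the ghost momenta are extracted, a 1PI loop diagram with $n_A$ gluon legs and $n_c$ ghost or antighost legs has ultraviolet (UV) degree $2-n_A-n_c$ in $d=2$. There are no IR divergences at non-exceptional momenta (Appendix~\ref{appA}). The only counterterms are therefore $A^2$ and $\partial\bar c\,\partial c$, and (\ref{STI}) relates them. In minimal subtraction (MS), leaving $A$ and $h$ unchanged and omitting powers of $\mu$,
\begin{equation}
\label{ren}
(c,\bar c)=\sqrt Z\,(c_R,\bar c_R),\qquad g_0=g_R/Z,\qquad m_0^2=m_R^2/Z,\qquad T_0=T/Z.
\end{equation}
The MS coupling is $a=\kappa NT\mu^\epsilon$. As in the passage from MS to $\overline{\rm MS}$, the $\epsilon$ dependence of $\kappa$ is absorbed in the coupling before subtracting, which does not affect the $\beta$ function.

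\section{Two-loop calculation of the infrared 2-point functions}
\label{pert}

The heavy-gluon propagators can be computed at two loops in closed form for any $d$. With $b=x/\epsilon$, Appendix~\ref{appB} gives
\begin{align}
\label{F2}
\hat F^{-1}&=1+b-\frac{b^2}4\left[\frac{2+6\epsilon}{2+3\epsilon}\,\rho-1\right]+O(b^3),\\
\label{G2}
\hat\Gamma&=1-\frac b{1+\epsilon}+\frac{b^2}4\left[\frac1{(1+\epsilon)^2}+\frac{6\rho}{2+3\epsilon}\right]+O(b^3),
\end{align}
where
\begin{equation}
\rho=\frac{\Gamma(1-\epsilon)\Gamma(1+\epsilon)^2}{\Gamma(1-\frac\epsilon2)^2\Gamma(1+\frac\epsilon2)\Gamma(1+\frac{3\epsilon}2)}=1+O(\epsilon^3).
\end{equation}

For $\mu\ll m_0$, Eqs.~(\ref{scheme}) and (\ref{match}) give $\alpha=x\hat F$ and $t=\hat\Gamma/\hat F-1$ at $p=\mu$. Expanding (\ref{F2}) in $\epsilon$,
\begin{equation}
\frac1\alpha=\frac1x+\frac1\epsilon-x\left(\frac3{8\epsilon}-\frac9{16}+O(\epsilon)\right)+O(x^2).
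\end{equation}
The poles are removed by $1/x=1/a-1/\epsilon+3a/(8\epsilon)+O(a^2)$. Since $\mu\,dx/d\mu=\epsilon x$, we obtain
\begin{equation}
\label{beta2}
\beta_a\equiv\mu\frac{da}{d\mu}=\epsilon a-a^2+\frac34a^3+O(a^4).
\end{equation}
The finite parts relate MS to the IR safe scheme:
\begin{equation}
\label{conv}
\frac1\alpha=\frac1a+\frac9{16}a+O(\epsilon a,a^2),\qquad
t=\frac\alpha{1+\epsilon}+\alpha^2+O(\epsilon\alpha^2,\alpha^3).
\end{equation}
The second relation follows from $t=x/(1+\epsilon)+x^2(2-1/\epsilon)+\dots$ and $x=\alpha+\alpha^2/\epsilon+\dots$. The cancellation of its poles is a check of (\ref{F2}) and (\ref{G2}).

\section{Renormalization Group analysis}
\label{RG}

\subsection{IR safety at arbitrary loop order}
\label{allorders}

We first consider the full model (\ref{L}). With $\ell=-\log\mu$ and $\gamma_{A,c}=\mu\,d\log Z_{A,c}/d\mu$, the flow reads
\begin{equation}
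\label{flow}
\frac{dw}{d\ell}=w\,(4-d-\gamma_A-2\gamma_c),\qquad \frac{dt}{d\ell}=-t\,(2-\gamma_A-\gamma_c).
\end{equation}
At $L$ loops, $\gamma_A$ and $\gamma_c$ are polynomials of degree $L$ in $w$ without constant term. Their coefficients are smooth functions of $t>0$. Set $X=(4-d)\kappa/(d-1)$, which tends to $1/(48\pi^2)$ as $d\to4$. We prove the following for every $L\ge1$.

(i) {\it Let $2<d\le4$. For each $t_1>0$ there is a $w_1>0$, which may depend on $L$, such that every trajectory starting at $t=t_1$, $0<w<w_1$ exists down to $\mu=0$ and converges to $t=0$, $w=(4-d)/X$.}

(ii) {\it Let $d=2$. No trajectory with $w,t>0$ tends to $t=0$ with bounded $w$ as $\mu\to0$.}

The main step is to show that there is a $\delta>0$ such that, for each power of $w$ and for $t\to0$,
\begin{equation}
\label{gammas}
\gamma_A=Xw+O(t^\delta),\qquad
\gamma_c=\begin{cases}-\kappa wt+O(t^{1+\delta})&2\le d<4,\\ O(t^\delta)&d=4.\end{cases}
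\end{equation}

Take first $d<4$ and $0<\delta<(4-d)/2$. We expand in $w_0=Ng_0^2\mu^{d-4}$ at fixed $s=\mu^2/m_0^2$. Then $a_0=\kappa w_0s^{(4-d)/2}$ and $x=\kappa w_0s\,F_0$, so that each loop brings a positive power of $s$. Equations (\ref{scheme}) and (\ref{match}) and the one-loop terms of (\ref{F2}) and (\ref{G2}) give, to all orders in $w_0$,
\begin{equation}
F=1+O(s^\delta),\qquad \gamma_c=-\kappa w_0s+O(s^{1+\delta}),\qquad
Z_A^{-1}=\frac{tF}s=1+\frac{\kappa w_0}{d-1}+O(s^\delta).
\end{equation}
Hence $\gamma_A=Xw_0Z_A+O(s^\delta)$. We now use $w=w_0Z_AF^2$ and $wt=w_0sF$. Eliminating $(w_0,s)$ in favor of $(w,t)$ order by order involves only products and the operator $s\,\partial_s$, which preserve the estimates. This gives (\ref{gammas}).

For $d=4$ we read $g_0$, $m_0$ and the vertex functions as MS quantities at the scale $m_0$, which leaves (\ref{scheme}) unchanged. To all orders \cite{BPR} (see also Appendix~\ref{appA}), $F=F_0+O(s)$ and
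\begin{equation}
\label{d4}
\frac{\Gamma_T-\Gamma_L}{p^2}={\rm const}-\frac{Ng_0^2F_0^2}{48\pi^2}\log\frac p{m_0}+O(s).
\end{equation}
Thus $\gamma_c=O(s)$ and $\mu\,d(1/w)/d\mu=-X+O(s)$. The change of variables only adds logarithms, and (\ref{gammas}) follows for any $\delta<1$.

To prove (i), choose $W$ with $4-d<XW<2$. This is possible precisely when $d>2$. For $w\le W$ and $t\le1$, both $|\gamma_A-Xw|$ and $|\gamma_c|$ are at most $C_Lwt^\delta$ for some constant $C_L$. For small enough $t_0$ we then have $dw/d\ell<0$ on the side $w=W$ of the rectangle $w\le W$, $t\le t_0$. Throughout this rectangle, $d\log t/d\ell$ stays below a negative constant. A trajectory that enters it never leaves, and $t$ decays exponentially.

The trajectory $w=0$, $t=t_1e^{-2\ell}$ reaches $t<t_0$ after a finite time. By continuity with respect to initial conditions, all trajectories with small enough initial $w$ enter the rectangle. There,
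\begin{equation}
\frac d{d\ell}\frac1w=-\frac{4-d}w+X+O(t^\delta),
\end{equation}
so $w\to(4-d)/X$. In particular, the value $w=64$ found in \cite{TW} for $d=3$ receives no correction.

To prove (ii), suppose that such a trajectory exists. Then $\alpha=\kappa wt\to0$. But in $d=2$, Eqs.~(\ref{flow}) and (\ref{gammas}) give $d\alpha/d\ell=-\alpha\gamma_c=\alpha^2[1+O(t^\delta)]$. The positive quantity $\alpha$ eventually increases, which is a contradiction.

\subsection{The heavy-gluon theory as a sigma model}

To find where the IR safe domain ends we need $\beta_a$ at higher orders. Let $\mathbb A$ be a finite-dimensional supercommutative algebra with an even linear form $\langle\cdot\rangle$. We assume that $\langle uv\rangle$ is nondegenerate and that
\begin{equation}
\label{alg}
\langle1\rangle=1,\qquad \str(v\mapsto uv)=n\langle u\rangle
\end{equation}
for some number $n$. The group with Lie superalgebra $su(N)\otimes\mathbb A$ has the bi-invariant metric $\delta^{ab}\langle uv\rangle$. Its quotient $\mathcal M$ by $SU(N)$ inherits the metric
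\begin{equation}
\label{metric}
ds^2=\langle J^aJ^a\rangle-\langle J^a\rangle\langle J^a\rangle,\qquad J=U^{-1}dU.
\end{equation}

One example is $\mathbb A=\mathbb R^n$, with $\langle\cdot\rangle$ the mean of the components. Then $\mathcal M$ is the Ledger-Obata space $SU(N)^n/SU(N)$ \cite{LO}. A second example is the Grassmann algebra generated by $\theta$ and $\bar\theta$, with $\langle\bar\theta\theta\rangle=-1$. It satisfies (\ref{alg}) with $n=0$, because its superdimension vanishes and nilpotent elements have zero supertrace. A similar relation between a zero-replica limit and supersymmetry is known for the Potts model \cite{Potts}.

The second example is the one we need. Following Serreau and Tissier \cite{ST}, who built on \cite{TWsusy}, we collect the ghosts and $h$ in a superfield. With $(u\times v)^a=f^{abc}u^bv^c$, set
\begin{equation}
\label{coord}
U=e^{\bar\theta C+\bar C\theta+\bar\theta\theta H},\qquad
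(C,\bar C)=\frac{g_0}{m_0}(c,\bar c),\qquad
H+\frac12\bar C\times C=-\frac{ig_0}{m_0^2}h.
\end{equation}
The expansion of $J_\mu=U^{-1}\partial_\mu U$ stops at the first commutator:
\begin{equation}
J_\mu=\bar\theta\,\partial_\mu C+\partial_\mu\bar C\,\theta-\bar\theta\theta\,\frac{g_0}{m_0^2}\left(i\partial_\mu h+g_0\,\partial_\mu\bar c\times c\right).
\end{equation}
Therefore $\langle J_\mu^2\rangle=2T_0\,\partial_\mu\bar c\,\partial_\mu c$. Up to a total derivative, the heavy-gluon Lagrangian is $\langle(J_\mu-g_0A_\mu)^2\rangle/(2T_0)$, which is the gauged form given in \cite{ST}. In the absence of the Yang-Mills term, $A_\mu$ is an auxiliary field. Integrating it out gives
\begin{equation}
\label{sigma}
\mathcal L=\frac1{2T_0}\left(\langle J^a_\mu J^a_\mu\rangle-\langle J^a_\mu\rangle\langle J^a_\mu\rangle\right).
\end{equation}
In any dimension, {\it the heavy-gluon theory is the torsionless sigma model on the $n=0$ space $\mathcal M$.}

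We can now use the general theory of sigma models \cite{Friedan,HPS}. In MS, the counterterms that make the correlators of the coordinates finite amount, up to a change of coordinates, to pole terms in the metric. These are covariant tensors built from the curvature. For a supermanifold the Feynman rules are the same, with graded index contractions.

Appendix~\ref{appC} shows that on $\mathcal M$ every such tensor is a constant multiple of the metric. In particular $\mathcal M$ is an Einstein space, and the covariant bare metric is $Z'ds^2/T$ for some constant $Z'$. On the other hand, the coordinates (\ref{coord}) are unchanged by the renormalization (\ref{ren}), so their correlators are finite with the bare metric $Z\,ds^2/T$. The two bare metrics thus differ by a change of coordinates. The scalar curvature of $\mathcal M$ is a nonzero constant, hence $Z'=Z$. The two MS $\beta$ functions coincide to all orders.

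\subsection{The three-loop $\beta$ function}

For the action $\frac1{4\pi}\int\mathsf G_{ij}\partial_\mu\phi^i\partial_\mu\phi^j$, the MS flow through three loops is \cite{Friedan,threeloop}, in the form quoted in \cite{AL},
\begin{equation}
\label{general}
\begin{split}
\mu\frac{d\mathsf G_{ij}}{d\mu}={}&-\epsilon\mathsf G_{ij}+R_{ij}+\frac12R_{iklm}R_j{}^{klm}
+\frac18\nabla_kR_{ilmn}\nabla^kR_j{}^{lmn}-\frac1{16}\nabla_iR_{klmn}\nabla_jR^{klmn}\\
&-\frac12R_{imnk}R_{jpq}{}^kR^{mqnp}-\frac38R_{iklj}R^{kmnp}R^l{}_{mnp}.
\end{split}
\end{equation}
Here $\mathsf G=N\,ds^2/(2a)$, and it is enough to take the trace.

The curvature of $ds^2$ acts on antisymmetric 2-tensors as $\mathcal R_{ij,kl}=R_{ijkl}$ and on symmetric ones as $\mathcal S_{ik,jl}=R_{ijkl}$. Let $r_k$ and $\bar r_k$ be $\str\mathcal R^k$ and $\str\mathcal S^k$ divided by $N^k\,{\rm sdim}\,\mathcal M$, where ${\rm sdim}\,\mathcal M=(n-1)(N^2-1)$. Appendix~\ref{appC} reduces (\ref{general}) to
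\begin{equation}
\label{reduced}
\beta_a=\epsilon a-2r_1a^2-2r_2a^3-\left(\tfrac54r_3-2\bar r_3+2r_1r_2\right)a^4
\end{equation}
and gives
\begin{equation}
\label{rk}
r_1=\frac{n+2}4,\quad r_2=\frac{n^2+9n-6}{16},\quad
r_3=\frac{n^3+24n^2-23n+6}{64},\quad \bar r_3=\frac{n^3+4n^2+37n-34}{512}.
\end{equation}
Consequently
\begin{equation}
\label{betan}
\beta_a=\epsilon a-\frac{n+2}2a^2-\frac{n^2+9n-6}8a^3-\frac{3n^3+51n^2-14n-8}{64}a^4+O(a^5).
\end{equation}
At $n=0$ we obtain the IR $\beta$ function of the model (\ref{L}), for all $N$:
\begin{equation}
\label{beta3}
\boxed{\ \beta_a=\epsilon a-a^2+\frac34a^3+\frac18a^4+O(a^5).\ }
\end{equation}

There are three checks. The one- and two-loop terms agree with (\ref{beta2}), which was obtained without any geometry. For $n=2$, $\mathcal M$ is the group manifold, which is $S^3$ if $N=2$, and (\ref{betan}) gives $\epsilon a-2a^2-2a^3-3a^4$. This is the known $\beta$ function of the $O(4)$ model \cite{HB}. For $n\to\infty$ the $n$ group factors decouple, and (\ref{betan}) gives the same function of the coupling $na/4$, as it must.

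\subsection{The boundary of the IR safe domain}

For small $\epsilon>0$, Eq.~(\ref{beta3}) has an IR unstable zero at
\begin{equation}
a_*=\epsilon+\frac34\epsilon^2+\frac54\epsilon^3+O(\epsilon^4).
\end{equation}
At this point $\alpha$ and $t$ are constant, so $F\propto p^{-\epsilon}$ and $G\propto p^\epsilon$. This is the scaling solution of \cite{Weber,RSTW}. By (\ref{conv}), it lies at $t_*=\epsilon+\frac34\epsilon^2+O(\epsilon^3)$. Its critical exponent is
\begin{equation}
\label{nu}
\frac1\nu=-\beta_a'(a_*)=\epsilon-\frac34\epsilon^2-\frac{11}8\epsilon^3+O(\epsilon^4).
\end{equation}

The trajectories with $a<a_*$ flow to $a=0$ and are the decoupling solutions. To express this condition in terms of the parameters of (\ref{L}), we use
\begin{equation}
F_0^{-1}=1-Ng_0^2\frac{d-1}d\int\frac{d^dq}{(2\pi)^d}\frac1{q^2(q^2+m_0^2)}+O(a_0^2)
=1-a_0\left(\frac1\epsilon+\frac12+O(\epsilon)\right)+O(a_0^2).
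\end{equation}
At $\mu=m_0$ we have $x=a_0F_0$, and therefore
\begin{equation}
\label{init}
\frac1{a(m_0)}=\frac1{a_0}-\frac12+O(\epsilon,a_0).
\end{equation}
No poles appear in the higher terms, because $\alpha$ has a finite expansion both in $a$ and in $a_0$. The decoupling solutions thus fill the interval
\begin{equation}
0<a_0<a_c,\qquad a_c=\epsilon+\frac14\epsilon^2+O(\epsilon^3).
\end{equation}

Near the fixed point, $a_*-a\propto\mu^{-1/\nu}$ while $x\propto\mu^\epsilon$, so $x\propto(a_*-a)^{-\epsilon\nu}$. Taking $\mu=m_0$ and using (\ref{match}), we find how the decoupling solutions approach the scaling one:
\begin{equation}
F(0)=\frac1{m_0^2G(0)}\propto(a_c-a_0)^{-\epsilon\nu},\qquad
\epsilon\nu=1+\frac34\epsilon+\frac{31}{16}\epsilon^2+O(\epsilon^3).
\end{equation}
These coefficients grow quickly, and we do not extrapolate them to $d=3$ or $4$.

\section{Discussion of the $d=2$ case}
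\label{twod}

The degeneracy noticed in \cite{TW} is the equality of $\beta_w/w$ and $\beta_{1/t}/(1/t)$ for $t\to0$. By (\ref{flow}), their difference in $d=2$ is $\gamma_c$. Equation (\ref{gammas}) shows that $\gamma_c$ vanishes in this limit at every order. {\it The degeneracy is therefore lifted neither at two loops nor at any higher order.} It is broken at order $t$, by a term that is exactly of one-loop origin. The mechanism of the random Ising model, suggested in \cite{TW} as a possible analogue, does not operate here.

Higher loops do change the slow running that remains for $\mu\ll m_0$. There the trajectories collapse on the curve $t=\alpha+\alpha^2+O(\alpha^3)$. Equations (\ref{beta3}) and (\ref{conv}) give the flow along this curve in the IR safe scheme:
\begin{equation}
\label{betaalpha}
\mu\frac{d\alpha}{d\mu}=-\alpha^2+\frac34\alpha^3+\frac{11}{16}\alpha^4+O(\alpha^5).
\end{equation}
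In terms of the variable $\lambda=g/m$ of \cite{TW}, where the first term was obtained,
\begin{equation}
\beta_\lambda=-\frac{N\lambda^3}{8\pi}+\frac{3N^2\lambda^5}{128\pi^2}+\frac{11N^3\lambda^7}{2048\pi^3}+O(\lambda^9).
\end{equation}

We integrate (\ref{betaalpha}) with the initial condition (\ref{init}). With $Y=\log(p/\Lambda)$,
\begin{equation}
\frac1{\alpha(p)}=Y-\frac34\log Y+\frac{9\log Y+20}{16Y}+O\!\left(\frac{\log^2Y}{Y^2}\right),\qquad
\Lambda=m_0\,e^{1/2}a_0^{3/4}e^{-1/a_0}\left[1+O(a_0)\right].
\end{equation}
For $\Lambda\ll p\ll m_0$, up to corrections of order $p^2/m_0^2$, the propagators follow from (\ref{scheme}):
\begin{equation}
F(p)=\frac{\alpha(p)}{a_0},\qquad G(p)=\frac{a_0}{m_0^2}\left[\frac1{\alpha(p)}-1+O(\alpha^2)\right].
\end{equation}

Both new terms in (\ref{betaalpha}) oppose the growth of the coupling. The truncated $\beta$ function even vanishes, at $\alpha=4/3$ for two loops and at $\alpha=(2\sqrt{53}-6)/11\simeq0.78$ for three loops. These zeros are not at weak coupling, so they do not establish a fixed point. They do show that the Landau pole of the one-loop flow is not a stable feature of the truncations of (\ref{betaalpha}).

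\section{Conclusion}

The IR safety of the massive Landau gauge action is a property of every order of the loop expansion for $2<d\le4$. At no order is the decoupling fixed point reached in $d=2$. The low momentum sector is a sigma model with a single coupling, and the passage from decoupling to scaling is its critical point. This gave us the three-loop $\beta$ function (\ref{beta3}), the exponent (\ref{nu}) and the two-dimensional propagators from a purely algebraic calculation and one two-loop matching.

The four-loop term could be obtained in the same way from the general result of \cite{JJM}. The behavior in $d=2$ for $p\lesssim\Lambda$, where the lattice finds power laws, is beyond the reach of our expansion and remains open.

\appendix

\section{Low momentum expansion}
\label{appA}

We first check that $F$ and $\Gamma_{T,L}$ are finite for $2\le d<4$ and $p\ne0$. By power counting, the only possible UV divergence is a gluon mass term. At the first order where it appeared, it would affect $\Gamma_L$ and not $F$, contrary to (\ref{STI}). In the IR, consider a soft subdiagram attached to the rest by $n_A$ gluon and $n_c$ ghost lines. At non-exceptional momenta and for $d\ge2$, its degree of convergence is at least $\frac d2n_A+\frac{d-1}2n_c>0$ (Appendix B of \cite{TW}). The same counting applies to the heavy-gluon theory.

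We next use the large mass expansion \cite{Smirnov}, which was applied to this model in $d=4$ in \cite{BPR}. At small euclidean momenta, a dimensionally regularized diagram is asymptotic to a sum over subdiagrams. These contain all the heavy lines and are irreducible with respect to the light ones. Each is Taylor expanded in its external momenta and inserted in the remaining diagram. The theorem applies because
\begin{equation}
\frac{P^\perp_{\mu\nu}(q)}{q^2+m_0^2}=\frac{\delta_{\mu\nu}+q_\mu q_\nu/m_0^2}{q^2+m_0^2}-\frac{q_\mu q_\nu}{m_0^2q^2},
\end{equation}
where $P^\perp$ is the transverse projector. When the two pieces are recombined, the result is the perturbation theory of a local Lagrangian with gluon propagator $P^\perp/m_0^2$. Its vertices are those of (\ref{L}), including the gluon kinetic term, and the Taylor expanded 1PI loop diagrams.

Give weight one to $A_\mu$ and to each derivative. By rotation invariance all vertices have even weight. In the vertices generated by loops, each ghost field carries a derivative. The only such vertices of weight two are thus $\partial\bar c\,\partial c$ and $A^2/2$. Including the tree terms, their coefficients are $1/F_0$ and, by (\ref{STI}), $m_0^2F_0$. After rescaling the ghosts, the weight-two Lagrangian is the heavy-gluon theory with coupling $g_0F_0$ and squared mass $m_0^2F_0$. In other words, $T_0$ is replaced by $T_0F_0$.

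A 2-point diagram with $l$ soft loops and vertices of weights $2+2j_i$ scales as $s^{l\epsilon/2+\sum j_i}$ relative to the tree term. The terms with $\sum j_i\ge1$ carry at least one power of $a_0$, except for the tree level kinetic term. This proves (\ref{match}).

At particular values of $d$, such as $2$ and $3$, individual terms have poles. Since the sum is finite, the poles cancel among terms with the same power of $s$ and leave logarithms. The expansion can be differentiated term by term, as the theorem also applies to the differentiated integrals. For $d\to4$, the only nonanalytic term of order $s$ has $l=1$ and $\sum j_i=0$. It contributes $\kappa Ng_0^2F_0^2p^\epsilon/(d-1)$ to $\Gamma_T-\Gamma_L$, which reproduces (\ref{d4}).

\section{Two-loop integrals}
\label{appB}

We set $p^2=1$ and write $\int$ for $\int d^dq/(2\pi)^d$ over each loop momentum. All diagrams reduce to the massless bubble and sunset,
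\begin{equation}
B=\int\frac1{q^2(p+q)^2}=\frac{4\kappa}\epsilon,\qquad
S=\int\frac1{l_1^2l_2^2l_3^2}=\frac34\rho B^2,\qquad l_1+l_2+l_3=p.
\end{equation}
Note that $NT_0B=4b$. Scaleless integrals vanish, so the denominators can be set to zero in polynomial numerators. In the sunset, let $y_i=(p-l_i)^2$. Then $\sum y_i=1$, $2p\cdot l_i=1-y_i$ and $2l_1\cdot l_2=y_3$.

We write $S[f]$ for the sunset with numerator $f$, so that $[1]=1$. Two successive one-loop integrations give $[y_i^k]=(\epsilon/2)_k/(3\epsilon/2)_k$ in terms of Pochhammer symbols. Hence
\begin{equation}
[y_1]=\frac13,\qquad[y_1^2]=\frac{2+\epsilon}{3(2+3\epsilon)},\qquad[y_1y_2]=\frac\epsilon{3(2+3\epsilon)}.
\end{equation}

{\it One loop.} Write $\hat F^{-1}=1-\sigma$. Then
\begin{equation}
\sigma=NT_0\int\frac{pP^\perp(q)p}{(p+q)^2}=-b.
\end{equation}
By (\ref{STI}), the trace of the gluon vertex divided by $m_0^2$ is $\tau=(d-1)\hat\Gamma+\hat F$. With $k'=k+p$, its one-loop part is $NT_0\int k\cdot k'/(k^2k'^2)=-2b$. This gives the terms of order $b$ in (\ref{F2}) and (\ref{G2}).

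{\it Ghost at two loops.} A self-energy insertion multiplies a gluon line of momentum $q$ by $b\,q^\epsilon/(1+\epsilon)$ and a ghost line by $-b\,q^\epsilon$. The one-loop integrand is symmetric in its two lines, and its numerator $q^2-(p\cdot q)^2$ becomes $-(1-y_3)^2/4$. The two insertions give
\begin{equation}
\sigma_{\rm ins}=NT_0b\,\frac\epsilon{1+\epsilon}\,\frac S{4B}\,[(1-y_3)^2]=\frac{\epsilon\rho}{2+3\epsilon}b^2.
\end{equation}

The crossed diagram has color factor $N^2/2$. With $k_1=p+q_1$, $k_2=p+q_2$ and $k_3=p+q_1+q_2$,
\begin{equation}
\sigma_{\rm cr}=\frac{(NT_0)^2}{32}\int\frac{\mathcal N_1\mathcal N_2}{k_1^2k_2^2k_3^2},\qquad
\mathcal N_1=4\,pP^\perp(q_1)k_2=(p+k_1)\cdot(k_2+k_3)-\frac{(k_1^2-1)(k_3^2-k_2^2)}{q_1^2},
\end{equation}
and $\mathcal N_2$ follows from $1\leftrightarrow2$. The product of the first terms gives $S[(y_3-y_1)(y_3-y_2)]$. The mixed products are scaleless. In the product of the second terms we use
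\begin{equation}
\frac{(k_3^2-k_1^2)(k_3^2-k_2^2)}{k_3^2}=k_3^2-k_1^2-k_2^2+\frac{k_1^2k_2^2}{k_3^2}.
\end{equation}
The last term gives $S[(1-y_1)(1-y_2)]$. The others factorize into two bubbles, in which $k_3^2\to2k_1\cdot q_2\to-1/2$, and give $-B^2/2$. Altogether
\begin{equation}
\sigma_{\rm cr}=\frac{b^2}4\left[\frac{2+2\epsilon}{2+3\epsilon}\rho-1\right].
\end{equation}
Adding $\sigma_{\rm ins}$ gives (\ref{F2}).

{\it Gluon at two loops.} The two ghost self-energy insertions contribute $-NT_0b\,(S/B)[y_3-1]=2\rho b^2$ to $\tau$. With $l=k+q$ and $l'=l+p$, the exchange of a gluon across the ghost loop contributes
\begin{equation}
\frac{(NT_0)^2}8\int\frac{k'\cdot l}{k^2k'^2l^2l'^2}\left[(k'+l')\cdot(k+l)-\frac{(l'^2-k'^2)(l^2-k^2)}{q^2}\right].
\end{equation}
The first term factorizes. In it, $k+p/2$ and $l+p/2$ are orthogonal to $p$ and have square $-1/4$. Their scalar product $z$ has mean zero and mean square $1/(16(d-1))$. The numerator is $(z-\frac14)(2z-\frac32)$, so the integral is $\frac18B^2(3+\frac1{d-1})$.

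The second term leaves two sunsets, with denominators $k'^2l^2q^2$ and $l'^2k^2q^2$. In these, $[k'\cdot l]=-1/6$ and $-1/2$ respectively, so the integral is $-2S/3$. Hence
\begin{equation}
\tau=d-2b+b^2\left[\rho+\frac34+\frac1{4(d-1)}\right].
\end{equation}
Subtracting $\hat F$ and dividing by $d-1$ gives (\ref{G2}).

\section{Curvature of the target space}
\label{appC}

Signs due to the grading are implicit, and all multiplicities are superdimensions. The tangent space of $\mathcal M$ is $su(N)\otimes V$, where $V=\{u\in\mathbb A:\langle u\rangle=0\}$ has superdimension $n-1$. For tangent vectors $(a,u_1)$, $(b,u_2)$, $(c,u_3)$, $(d,u_4)$, O'Neill's formula \cite{ONeill} for the quotient of a bi-invariant metric reads
\begin{equation}
\label{curv}
\begin{split}
4R={}&f^{abe}f^{cde}\left(\langle u_1u_2u_3u_4\rangle+2\langle u_1u_2\rangle\langle u_3u_4\rangle\right)\\
&-f^{bce}f^{ade}\langle u_2u_3\rangle\langle u_1u_4\rangle+f^{ace}f^{bde}\langle u_1u_3\rangle\langle u_2u_4\rangle.
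\end{split}
\end{equation}
Let $M:\mathbb A\otimes\mathbb A\to\mathbb A$ be the product and $M^*$ its adjoint. The operator $MM^*$ is the multiplication by the element $e$ defined by $\langle eu\rangle=\str(v\mapsto uv)$. Thus (\ref{alg}) means that $MM^*=n$.

{\it Covariant 2-tensors.} On invariant tensors the covariant derivative acts through one half of the projected Lie bracket. A 2-tensor built from the curvature and its derivatives is therefore a sum of products of two factors. The first is a color tensor, which is proportional to $\delta^{ab}$. The second is a graph made of products in $\mathbb A$ and of projectors $u\mapsto u-\langle u\rangle$. After expanding the projectors, associativity and $MM^*=n$ remove all loops of this graph. What remains is a combination of $\langle uv\rangle$ and $\langle u\rangle\langle v\rangle$, and the latter vanishes on $V$. The tensor is thus a multiple of the metric.

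{\it Spectra.} On $V\otimes V$, let $Q$ and $K$ have matrix elements $\langle u_1u_2u_3u_4\rangle$ and $\langle u_1u_2\rangle\langle u_3u_4\rangle$. Both vanish on the antisymmetric part, of multiplicity $(n-1)(n-2)/2$. We have $Q=M_V^*M_V$, where $M_V$ is the restriction of $M$ to $V\otimes V$. Removing from $MM^*$ the contributions of $1\otimes1$, $1\otimes V$ and $V\otimes1$, we see that $M_VM_V^*$ equals $n-1$ on $1$ and $n-2$ on $V$. On the symmetric part, the eigenvalues of $(Q,K)$ are therefore
\begin{equation}
(n-1,n-1),\qquad(n-2,0),\qquad(0,0),
\end{equation}
with multiplicities $1$, $n-1$ and $n(n-3)/2$.

In color space, let $\Omega_{ab,cd}=-f^{ace}f^{bde}$, and let $\Pi_{ab,cd}=f^{abe}f^{cde}/N$ be the projector on the adjoint representation. The Jacobi identity gives $\Omega=-N\Pi/2$ on antisymmetric tensors. In units of $N^k(N^2-1)$, $\tr\Omega^k=0,1,-\frac14$ for $k=1,2,3$. The traces over symmetric tensors are then $\omega_k=\frac12,\frac34,-\frac18$.

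Equation (\ref{curv}) now reads
\begin{equation}
4\mathcal R=N\Pi\,(Q+2K)-2\Omega,\qquad 4\mathcal S=-\Omega\,(Q+3).
\end{equation}
For $\mathcal R$ the color and $V$ factors have opposite symmetries, and for $\mathcal S$ they have the same symmetry. We obtain
\begin{align}
4^k(n-1)\,r_k&=(3n-2)^k+(n-1)^{k+1}+\frac{n(n-3)}2+(-2)^k\omega_k\frac{(n-1)(n-2)}2,\\
4^k(n-1)\,\bar r_k&=(-1)^k\omega_k\left[(n+2)^k+(n-1)(n+1)^k+3^k\frac{n(n-3)}2\right]+\left(\frac32\right)^k\frac{(n-1)(n-2)}2.
\end{align}
This gives (\ref{rk}). These expressions satisfy $\bar r_1=-r_1/2$ and $\bar r_2=3r_2/4$, as required for any curvature tensor. At $n=0$ the scalar curvature is $-N(N^2-1)/2\neq0$.

{\it Trace of the three-loop term.} We normalize scalars in the same way as $r_3$. By the first Bianchi identity, the matrix that defines $\mathcal S$ acts on antisymmetric tensors as $\mathcal R/2$. Hence
\begin{equation}
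R_{ijkl}R_{imkn}R_{jmln}=\bar r_3+\frac{r_3}8,\qquad R_{imnk}R_{ipqk}R_{mqnp}=\bar r_3-\frac{r_3}8.
\end{equation}
On an Einstein space with $R_{ij}=Nr_1\delta_{ij}$, the second Bianchi identity gives
\begin{equation}
\nabla^2R_{ijkl}=2Nr_1R_{ijkl}-R_{ijmn}R_{klmn}-2R_{imkn}R_{jmln}+2R_{imln}R_{jmkn}.
\end{equation}
Since $R_{ijkl}R_{ijkl}$ is constant, contracting with $R_{ijkl}$ yields
\begin{equation}
|\nabla R|^2=\frac32r_3+4\bar r_3-2r_1r_2=\frac{(n-2)(2n-1)}8,
\end{equation}
which correctly vanishes for the symmetric space $n=2$. The trace of the three-loop part of (\ref{general}) is then
\begin{equation}
\frac1{16}|\nabla R|^2-\frac12\left(\bar r_3-\frac{r_3}8\right)+\frac38r_1r_2=\frac5{32}r_3-\frac14\bar r_3+\frac14r_1r_2.
\end{equation}
The one- and two-loop traces are $r_1$ and $r_2/2$. With $\mathsf G=N\,ds^2/(2a)$, the $L$-loop trace enters $\mu\,d(1/a)/d\mu$ with the factor $2^La^{L-1}$. This proves (\ref{reduced}).

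\end{document}
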